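# THE LAW OF THE NORM OF SPARSE RANDOM MATRICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_N^{(p)}$ be a dilute Wigner matrix with, on average, $p$ retained entries per row, and let $\sigma_p$ be its limiting eigenvalue distribution function at fixed $p$. If the weights have a finite moment of order greater than $4$, we prove that
$$\mathbf P\{\|A_N^{(p)}\|\le t\}=\sigma_p(t)^N+o(1)$$
uniformly in $t\ge2+\varepsilon$, whatever the rate at which $p\le N$ tends to infinity. The number of outlying eigenvalues is asymptotically Poisson. No symmetry or regularity of the weights is assumed, and the exponent $4$ cannot be lowered. For light-tailed weights we compute $1-\sigma_p(t)$ up to a factor $1+o(1)$. This gives the critical dilution and the explicit fluctuations of the norm.

*Key words:* sparse random matrices; spectral norm; Poisson statistics; Galton–Watson trees.

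## 1. Introduction

A Wigner matrix is a symmetric matrix with independent centred entries on and above the diagonal. Its dilute version keeps each entry with probability $p/N$:
$$A_N^{(p)}(x,y)=p^{-1/2}a(x,y)\,d_N(x,y),\qquad x,y=1,\dots,N.\tag{1.1}$$
All the variables with $x\le y$ are independent. The $d_N(x,y)$ are Bernoulli variables of mean $p/N$, and the weights $a(x,y)$ are copies of a fixed real variable $a$ with $\mathbf Ea=0$ and $\mathbf Ea^2=1$.

If $N,p\to\infty$, the eigenvalue distribution of (1.1) converges to the semicircle law on $[-2,2]$. If $p$ is fixed, its mean converges to a law with distribution function $\sigma_p$ [KSV, BL]. This is the mean spectral distribution at the root of the Galton–Watson tree $\mathbb T$ with Poisson($p$) offspring and independent edge weights $a/\sqrt p$.

Khorunzhy [K] showed that the scale $p=\log N$ is critical for the norm. For weights with vanishing odd moments and $\mathbf Ea^{2k}\le k^{\vartheta k}$, he proved that $\|A_N^{(p)}\|\to2$ if $p\gg(\log N)^{1+\vartheta'}$ with $\vartheta'>2\vartheta$. For bounded weights the condition was reduced to $p\gg\log N$ in [BBK, LHY]. The critical constant and the first-order value of the norm were then found in [TY, ADK1], again for bounded weights. Large deviations for sub-Gaussian weights and $p\gg\log N$ are treated in [AB].

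The distribution of a norm that has left the edge $2$ is known for particular models. The closest work is that of Alt, Ducatez and Knowles [ADK2]. They proved Poisson statistics for the unweighted Erdős–Rényi graph from $p=(\log\log N)^{4+c}$ up to the critical value, and announced that their method also applies to the sparse Wigner matrices of [TY, ADK1]. Unweighted graphs of constant mean degree are treated in [HM]. For weights with power tails, Fréchet and deformed Fréchet laws are obtained in [AT, H]. These results rest on an explicit description of the configuration that produces the largest eigenvalue, such as a vertex of large degree or one large entry.

In the present paper we find the distribution of the norm without such a description. One formula covers all weights with $4+\delta$ moments and all rates of dilution.

## 2. Main results and scheme of the proof

We write $\mathcal N(X,t)$ for the number of eigenvalues of a symmetric matrix $X$ that exceed $t$, and $V_4=\mathbf Ea^4$.

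**Theorem 2.1.** *Assume that $\mathbf E|a|^{4+\delta}<\infty$ for some $\delta>0$. Let $N,p\to\infty$ with $p\le N$. Then for every $\varepsilon>0$*
$$\sup_{t\ge2+\varepsilon}\Big|\mathbf P\{\|A_N^{(p)}\|\le t\}-\sigma_p(t)^N\Big|\to0.\tag{2.1}$$
*If $t_N\ge2+\varepsilon$ and $N(1-\sigma_p(t_N))\to\Lambda<\infty$, then $\mathcal N(A_N^{(p)},t_N)$ and $\mathcal N(-A_N^{(p)},t_N)$ coincide with probability tending to one, and their law converges to the Poisson law of mean $\Lambda$.*

*If $p\le(\log N)^{C_0}$ for some constant $C_0$, no moment beyond the second is needed.*

*Remarks.*

1. Together with the semicircle law, (2.1) replaces the sufficient condition of [K] by a criterion: $\|A_N^{(p)}\|\to2$ in probability if and only if $N(1-\sigma_p(t))\to0$ for every $t>2$.

2. If $N(1-\sigma_p(2+\varepsilon))\to\infty$, then (2.1) extends to all real $t$ by monotonicity. The norm is then close in Kolmogorov distance to the largest of $N$ independent samples from $\sigma_p$. This determines its fluctuations, however small their scale.

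The next statement shows that the exponent $4$ is optimal, even for $p=o(N)$.

**Theorem 2.2.** *There is a symmetric law with $\mathbf Ea^2=1$ and $\mathbf E|a|^k<\infty$ for all real $0<k<4$ for which (2.1) fails along a sequence with $p\to\infty$ and $p=o(N)$.*

To evaluate (2.1), assume that $L(z)=\mathbf Ee^{za^2}$ is finite for all $z$. This holds under the moment condition of [K] with $\vartheta<1$. Put $I(\alpha)=\sup_{z\ge0}(z\alpha-L(z)+1)$. For $t>2$ define $m$, $\beta$ and $u>0$ by
$$m=m(t)=\frac{t-\sqrt{t^2-4}}2,\qquad\beta=\beta(t)=\frac tm,\qquad L'(u)=\beta.$$
Thus $t=m+1/m=\beta/\sqrt{\beta-1}$. Finally, let
$$Q(z)=V_4m^4\Big(\frac{zL'(z)}{1-m^2}+\frac{z^2L''(z)}2\Big),\qquad\Gamma=\{y\in\mathbb R:L(iy)=1\}.$$
The group $\Gamma$ is $\{0\}$ unless $a^2$ is supported on a lattice $h\mathbb Z$.

**Theorem 2.3.** *If $L$ is finite everywhere, then as $p\to\infty$, locally uniformly in $t>2$,*
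$$1-\sigma_p(t)=(1+o(1))\frac{e^{-pI(\beta)}}{\sqrt{2\pi pL''(u)}}\sum_{y\in\Gamma}\frac{e^{Q(u+iy)-iyp\beta}}{u+iy}.\tag{2.2}$$
*Consequently $\|A_N^{(p)}\|\to2$ in probability if $\liminf p/\log N\ge1/I(2)$.*

*Suppose instead that $p/\log N$ has a limit in $(0,1/I(2))$ and that $\Gamma=\{0\}$. Define $t=t_N$ by $pI(\beta)=\log N$. Then*
$$\frac{2pu(\beta-1)^{3/2}}{\beta-2}\big(\|A_N^{(p)}\|-t_N\big)+\log\big(u\sqrt{2\pi pL''(u)}\big)-Q(u)\tag{2.3}$$
*converges in law to the Gumbel distribution $\exp(-e^{-x})$.*

The exponent $I(t/m)$ is the rate function of [AB], and for bounded weights the threshold $1/I(2)$ follows from [TY, ADK1]. For $a=\pm1$, the oscillating sum in (2.2) is the counterpart of the non-classical limit law of [ADK2].

The proof of Theorem 2.1 relies on three observations.

(i) Up to a small error, the outlying eigenvalues are those of small separated trees in the graph of the matrix. This is also the starting point of [ADK2], but we allow trees of arbitrary shape.

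(ii) Monotonicity shows that the frequency of trees with an eigenvalue above $t$ is insensitive to this error. A tree with two such eigenvalues can be cut into two trees with one each, and is therefore much rarer. These two facts take the place of the Wegner and Minami estimates for random Schrödinger operators [M].

(iii) The moments of (1.1) are polynomials in the inverse dimension. The polynomial method of [CGTH] then identifies the frequency in (ii) with $1-\sigma_p(t)$.

Section 3 contains general estimates. Section 4 reduces Theorem 2.1 to five conditions, which are checked for strong dilution in Section 5 and for weaker dilution in Section 6. The three theorems are proved in Sections 7–9, and Section 10 discusses their scope.

## 3. General estimates

We fix $\varepsilon>0$ and put
$$\ell=\log N,\qquad N'=\lceil e^{\ell^2}\rceil,\qquad\eta_0=e^{-\ell^{3/2}}.$$
We consider matrices $A=A_n=A_n^{(p)}$ of several dimensions $n$ with the same $p=p(N)$. Unless stated otherwise, $N\le n\le N'$ and $t=t_N\in[2+\varepsilon,N]$. The abbreviation *w.h.p.* means with probability $1-O(N^{-10})$. The graph $\mathcal G_n$ has the edges with $d_n(x,y)=1$, weighted by $A_{xy}$. A loop counts as a cycle.

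For a vertex set $V$ we write $H=A_{V^cV^c}$ and $B=A_{V^cV}$. The Schur complement formula gives
$$\mathcal N(A,s)=\mathcal N\big(A_{VV}+B^T(s-H)^{-1}B,\ s\big)\qquad\text{for }s>\|H\|.\tag{3.1}$$

The spectrum of a matrix supported on a forest, with any diagonal, does not depend on the signs of the off-diagonal entries. With zero diagonal the spectrum is symmetric, and the norm increases when edges are added. If $y$ is a child of $x$ in a rooted forest, we shall use
$$2|A_{xy}v_xv_y|\le\mu A_{xy}^2v_x^2+v_y^2/\mu,\qquad\mu>0.\tag{3.2}$$
In particular, a forest whose rows have squared length at most $b$ has norm at most $2\sqrt b$.

**Lemma 3.1.** *We have*
$$\frac{\mathbf E\mathcal N(A_{N'},t+\eta_0)}{N'}-\frac C{N^2}\le1-\sigma_p(t)\le\frac{\mathbf E\mathcal N(A_{N'},t-\eta_0)}{N'}+\frac C{N^2}.$$

*Proof.* Let $f:\mathbb R\to[0,1]$ be monotone with Lipschitz constant $1/\eta_0$. It suffices to show that $n^{-1}\mathbf E\operatorname{Tr}f(A_n)$ varies by $O(N^{-2})$ over all $n\ge N'$. A row contains an entry of modulus above $N$ with probability at most $N^{-2}$. By the rank inequality we may replace such entries by zero.

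The closed walks of a given shape, with $v$ vertices and $e\ge v-1$ distinct edges, contribute a constant multiple of $(n-1)\cdots(n-v+1)n^{-e}$ to a normalized moment. Hence, for a polynomial $h$ of degree at most $2k$, we have $n^{-1}\mathbf E\operatorname{Tr}h(A_n)=\Phi(1/n)$ with $\Phi$ a polynomial of degree at most $2k$.

A connected rooted graph with $v$ vertices and $v-1+j$ edges is a rooted plane tree with $j$ added edges, so there are at most $4^vv^{2j}$ of them. If it has at most $2k$ edges, its adjacency matrix has norm at most $\sqrt{4k}$. Therefore, for $k\ge N$ and $n\ge n_0=16k^2$,
$$n^{-1}\mathbf E\operatorname{Tr}A_n^{2k}\le\sum_{v\le2k}\sum_{j\ge0}4^v(v^2/n)^j(pN)^{2k}(4k)^k\le2(8N^2\sqrt k)^{2k}.$$

Take $k=\lceil N^8\eta_0^{-2}\rceil$ and $D=32N^2\sqrt k$. Jackson's theorem gives $h$ with $|h-f|\le CD/(k\eta_0)=O(N^{-2})$ on $[-D,D]$. Outside this interval, the extremal property of Chebyshev polynomials gives $|h(x)-f(x)|\le3(2x/D)^{2k}$. Thus
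$$\Phi(1/n)=n^{-1}\mathbf E\operatorname{Tr}f(A_n)+O(N^{-2})\qquad\text{for }n\ge n_0.$$

Let $S$ be the maximum of $|\Phi|$ on $[0,1/n_0]$. Markov's inequality for polynomials gives $|\Phi'|\le8k^2n_0S$ there. Every point of the interval is within $n_0^{-2}$ of some $1/n$, so $S\le2+S/2$. Hence $\Phi$ varies by at most $Ck^4/N'=o(N^{-2})$ on $[0,1/N']$. $\Box$

**Lemma 3.2.** *For $\gamma\in(0,1)$ there is $\tau_0\in(0,1)$ with the following property. Let $b\ge1$, and let $X$ be obtained from $A_n$ by deleting the entries of modulus above a level not exceeding $\tau_0\sqrt b$. Assume that $\|\mathbf EX\|\to0$. Then w.h.p. $\|X_{SS}\|\le(2+\gamma)\sqrt b$, where $S=\{x:\sum_yX_{xy}^2\le b\}$.*

*Proof.* We adapt the proof of [BBK, Proposition 4.2]. Let $Y$ be symmetric with independent centred entries, $\mathbf EY_{xy}^2\le1/n$ and $|Y_{xy}|\le1/q$, where $1\le q\le n^{1/10}$. Let $\theta>1$. By [BBK, Theorem 2.5 and Lemma 4.1], outside an event of probability $Cn^{3-cq\log\theta}$ the matrix
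$$\delta_{xy}\Big(1+\sum_z\frac{Y_{xz}^2}{\lambda^2-Y_{xz}^2}\Big)-\frac{\lambda Y_{xy}}{\lambda^2-Y_{xy}^2}$$
is invertible for all $|\lambda|\ge\theta$. By continuity from $\lambda=\pm\infty$, it is positive definite at $\lambda=\pm\theta$.

Apply this to $Y=(X-\mathbf EX)/\sqrt b$, with $q=1/(2\tau_0)$ and $\theta=1+\gamma/2$. The rows indexed by $S$ have squared length at most $1+o(1)$. Multiply the matrix by $\theta$ and restrict it to $S$. The terms $Y_{xy}^3/(\theta^2-Y_{xy}^2)$ have absolute row sums $O(\tau_0)$, so
$$\|Y_{SS}\|\le\theta+\theta^{-1}+O(\tau_0)+o(1).$$
It remains to take $\tau_0$ small. $\Box$

**Lemma 3.3.** *Suppose that a symmetric matrix supported on a finite tree, with any diagonal, has two eigenvalues above $s$. Then the removal of some edge leaves two trees, each with an eigenvalue above $s$.*

*Proof.* Otherwise, orient each edge away from a side that has no eigenvalue above $s$. Some vertex has only incoming edges. Its removal leaves no eigenvalue above $s$, which contradicts interlacing. $\Box$

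## 4. Clusters and their frequencies

Sections 5 and 6 each specify the following objects.

- A small number $\eta>0$ and a size bound $K=N^{o(1)}$.
- Certain connected subgraphs of $\mathcal G_n$, called *clusters*. The vertices may carry i.i.d. marks, independent of the graph.
- A class of weighted (marked) trees with at most $K$ vertices, called *patterns*. Each pattern determines a set of its vertices, called *closed*. Closed vertices are used only when $p=N^{o(1)}$.
- For each cluster or pattern $T$, two symmetric matrices $M_T^\pm$ of order at most $|T|$. For a pattern they have the same eigenvalues, which we call the eigenvalues of $T$.

An *occurrence* is a subtree of $\mathcal G_n$ that is a pattern and whose closed vertices have no other edges in $\mathcal G_n$. It is *isolated* if it is a cluster and shares no vertex with another cluster.

The *frequency* of a family $\mathcal F$ of patterns is
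$$\psi(\mathcal F)=\sum_{v\le K}\frac{p^{v-1}}{v!}\sum_T\mathbf E\big[e^{-p\,c(T)};\ T\in\mathcal F\big].\tag{4.1}$$
Here $T$ runs over the trees on $\{1,\dots,v\}$, the expectation is over weights and marks, and $c(T)$ is the number of closed vertices. The frequency does not depend on $n$.

We have $n(n-1)\cdots(n-v+1)\sim n^v$ for $v=O(K)$. Moreover, $c$ closed vertices forbid $cn-O(K^2)$ edges. Hence, for fixed $k$ and uniformly in $\mathcal F$,
$$\mathbf E\,\#\{\text{ordered $k$-tuples of disjoint occurrences in }\mathcal F\}=(1+o(1))\,(n\psi(\mathcal F))^k.\tag{4.2}$$

Let $\psi(s)$ and $\psi_2(s)$ be the frequencies of the patterns with at least one, respectively two, eigenvalues above $s$. We need the following conditions for $n=N$ and $n=N'$.

**(C1)** W.h.p. every cluster has at most $K$ vertices and, for $|s-t|\le\eta_0$,
$$\sum_T\mathcal N(M_T^\pm,t+\eta)\le\mathcal N(\pm A_n,s)\le\sum_T\mathcal N(M_T^\pm,t-\eta),$$
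the sums being over clusters. In this condition the marks may be coupled to $A_n$ in any way that leaves them independent of the weighted clusters.

**(C2)** For fixed $k$, given any $k$ disjoint occurrences with their weights and marks, all of them are isolated with conditional probability $1-o(1)$, uniformly.

**(C3)** The mean number of clusters with at most $K$ vertices that are not occurrences is $o(1)$.

**(C4)** $\psi(t-\eta)\le(1+o(1))\psi(t+\eta)+o(1/N)$.

**(C5)** If $\psi(t+\eta)=O(1/N)$, then $K\psi_2(t-\eta)=o(1/N)$.

**Proposition 4.1.** *Assume (C1)–(C5) and put $\Lambda_N=N\psi(t+\eta)$.*

*(a) If $\Lambda_N\to\infty$, then $\mathbf P\{\|A_N\|\le t\}\to0$.*

*(b) If $\Lambda_N$ is bounded, then $N(1-\sigma_p(t))=\Lambda_N+o(1)$. Moreover, with probability $1-o(1)$ all the numbers $\mathcal N(\pm A_N,s)$, $|s-t|\le\eta_0$, equal one variable $Z$, whose law is within $o(1)$ of the Poisson law of mean $\Lambda_N$.*

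*Proof.* Let $Z$ be the number of isolated occurrences with an eigenvalue above $t+\eta$. By (4.2) and (C2), its $k$-th factorial moment is $(1+o(1))(n\Lambda_N/N)^k$. For $n=N$ this gives (a), by Chebyshev's inequality and (C1). It also gives the Poisson approximation in (b).

Among the clusters that are occurrences, let $Z_1$ and $Z_2$ count those with at least one, respectively two, eigenvalues above $t-\eta$. Let $Z_3$ count the clusters in (C3). All these variables depend only on the marked clusters. On the event in (C1),
$$Z\le\mathcal N(\pm A_n,s)\le Z_1+KZ_2+KZ_3.$$
Conditions (C4) and (C5) give $\mathbf E(Z_1-Z+KZ_2)=o(n/N)$, and (C3) gives $\mathbf EZ_3=o(1)$. For $n=N$ the two bounds therefore coincide with probability $1-o(1)$. For $n=N'$ we obtain $(N/N')\,\mathbf E\mathcal N(A_{N'},s)=\Lambda_N+o(1)$, and Lemma 3.1 applies. $\Box$

## 5. Clusters under strong dilution

In this section $p\le\ell^{C_0}$, and only two moments of $a$ are used. Put $\rho_x=\sum_yA_{xy}^2$. We verify (C1)–(C5) under the following hypothesis: for every $\gamma\in(0,1)$ there is $c>0$ such that, for large $N$ and all $n\ge N$,
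$$\mathbf P\{\rho_x>1+\gamma t^2\ \text{ or }\ \max_y|A_{xy}|>\gamma t\}\le N^{-c}.\tag{5.1}$$

**Lemma 5.1.** *If $\liminf\mathbf P\{\|A_N\|\le t\}>0$, then (5.1) holds.*

*Proof.* Put $\nu(z)=p\,\mathbf P\{a^2>zpt^2\}$, so that $\nu(z)\le1/z$. In $A_N$, the sums $\sum_{y>N/2}A_{xy}^2$ with $x\le N/2$ are i.i.d. and at most $\|A_N\|^2$. Hence each exceeds $t^2$ with probability $O(1/N)$.

Such a sum exceeds $t^2$ if $k$ of its terms exceed $t^2/k$. For $k\le\ell+1$ this has probability at least $(\nu(1/k)/2k)^ke^{-2k}$. Thus $\nu(1/k)\le Cke^{-\ell/k}$. Together with $z\nu(z)\le1$, this gives
$$z\nu(z)\le Ce^{-\ell z/2},\qquad0<z\le1.$$
Taking $z=\gamma^2$ bounds the probability of a large entry in (5.1).

Let $\rho_x'$ be the part of $\rho_x$ coming from entries of modulus at most $t$. For any $n\ge N$ and $0<h\le\ell/4$,
$$\log\mathbf Ee^{h(\rho'_x-1)/t^2}\le h\int_0^1(e^{hz}-1)\nu(z)\,dz\le Ch^2/\ell.$$
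Markov's inequality, with $h$ a small multiple of $\gamma\ell$, completes the proof. $\Box$

### Definitions

Fix $\gamma$ so small that $b=1+2\gamma t^2$ satisfies $(2+\gamma)\sqrt b\le(1-\gamma)t$ for all $t\ge2+\varepsilon$. Let $\tau_0$ be given by Lemma 3.2. With a small constant $c>0$, choose parameters as follows.

| | $\tau$ | $r$ | $\theta$ | $q$ |
|---|---|---|---|---|
| $\log t\le\sqrt\ell$ | $\tau_0\sqrt\gamma\,t$ | $\lceil\ell^{2/3}\rceil$ | $1-\gamma$ | $N^{-c}$ |
| $\log t>\sqrt\ell$ | $\sqrt t$ | $\lceil\ell^{1/3}\rceil$ | $t^{-1/3}$ | $2e^{-\sqrt\ell}$ |

Put $\Delta=\lceil\ell^{C_0+3}\rceil$, $K=\lceil\ell^2\rceil\Delta^{2r+4}$ and $\eta=(\ell t)^{-(\log\ell)^2}$. In both cases
$$\tau^2\le\gamma t^2,\qquad K=q^{-o(1)},\qquad\Delta^2t\theta^r+\eta_0=o(\eta).\tag{5.2}$$
All degrees are at most $\Delta$ outside an event of probability $e^{-\ell^3/2}$, which is negligible everywhere below.

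A vertex $x$ is *heavy* if $\rho_x>b$. It is *bad* if it is heavy or its row has an entry of modulus above $\tau$. Let $V$ be the set of bad vertices, and $U$ the set of vertices within distance $r$ of $V$. A *core* is a component of the graph induced on $U$. A *cluster* is a core together with all edges that meet it. The matrix $M_T^\pm$ is the restriction of $\pm A$ to the core.

For a tree with at most $K$ vertices, evaluate badness inside the tree, and call *closed* the vertices within distance $r$ of a bad one. The tree is a *pattern* if its closed vertices form a nonempty connected set to which every other vertex is adjacent. The other vertices are then leaves, attached by weights of modulus at most $\tau$. The closed set plays the role of the core. A cluster that is a tree with at most $K$ vertices is an occurrence.

### Conditions (C1)–(C3)

We explore the graph one row at a time. A vertex is *discovered* if it is a starting vertex or is adjacent to an explored vertex. A step, and the vertex explored in it, is *exceptional* if the newly revealed entries

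- have sum of squares above $1+\gamma t^2$, or
- include one of modulus above $\tau$, or
- include an edge or a loop to a discovered vertex.

While at most $N^{1/4}$ vertices are discovered, a step is exceptional with conditional probability at most $q$. This follows from (5.1) and, in the second case, from $p\mathbf P\{a^2>pt\}\le1/t$.

An explored bad vertex is exceptional or adjacent to an earlier exceptional vertex. Otherwise it has at most one previously revealed edge, of modulus at most $\tau$, and then $\rho_x\le1+\gamma t^2+\tau^2\le b$ and no entry of its row exceeds $\tau$ in modulus.

Start from $x$, and keep exploring the vertices within distance $2r+1$ of $x$ or of an explored bad vertex. If $x$ lies in a core, this reveals its cluster. Before the $j$-th exceptional step, the discovered vertices are covered by $j$ balls of radius $2r+3$, so there are at most $j\Delta^{2r+4}$ of them. For $j\le\lceil\ell^2\rceil$, the probability of $j$ exceptional steps is therefore at most
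$$\binom{j\Delta^{2r+4}}jq^j\le q^{j/2}.\tag{5.3}$$
Taking $j=\lceil\ell^2\rceil$ and summing over $x$ gives the size bound in (C1).

W.h.p. $\|H\|\le\theta t$. In the first case this is Lemma 3.2, which applies because $\|\mathbf EX\|\le\tau^{-1}\mathbf E[a^2;|a|>\tau\sqrt p]\to0$. In the second case $\|H\|\le\Delta\tau\le t^{2/3}$. In both cases $\|B\|\le\Delta t$.

Let $S(s)=s-A_{VV}-B^T(s-H)^{-1}B$, and let $S_U(s)$ be the same expression for $A_{UU}$. Expand the resolvents in powers of $1/s$. The terms $B^TH^jB$ with $j<r$ involve only walks in $U$, so they agree in the two expansions. Hence, for $|s-t|\le2\eta$,
$$\|S(s)-S_U(s)\|\le C\Delta^2t\theta^r=o(\eta).$$
Since $S_U'(s)\ge1$ as a quadratic form, (3.1) gives
$$\mathcal N(A_{UU},s+\eta/2)\le\mathcal N(A,s)\le\mathcal N(A_{UU},s-\eta/2),\qquad|s-t|\le2\eta.\tag{5.4}$$
The same holds for $-A$. This proves (C1).

For (C2), regard the vertices of the given occurrences as discovered, and the closed ones as explored. The remaining entries keep their law. Explore the non-closed leaves and all vertices within distance $r+1$ of them. The probability of an exceptional step is at most $kK\Delta^{r+2}q=o(1)$. If there is none, the new vertices form disjoint trees without bad vertices, hanging from these leaves. Neither the leaves nor their new neighbours then belong to $U$, so the occurrences are isolated.

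For (C3), explore a cluster that has a cycle, starting from one of its bad vertices $x$. The first step is exceptional. The probability that this happens and a later step closes a cycle is at most $qK^2p/n$, apart from the negligible event in (5.3) with $j=\lceil\ell^2\rceil$. The probability that $x$ is bad and carries a loop is $O(qp/n)$. Summing over $x$ gives $O(qK^2p)+o(1)=o(1)$.

### Condition (C4)

We count clusters in $\mathcal G_{N'}$. By (4.2) and (C2), the mean number of clusters that are occurrences in $\mathcal F$ is $(1+o(1))N'\psi(\mathcal F)$. An exploration of at most $N$ vertices, started from one or two vertices, can be coupled w.h.p. with that of one or two independent copies of $\mathbb T$. So frequencies can be estimated on $\mathbb T$.

Label the vertices of $\mathbb T$ in the usual way by finite sequences of integers, giving every label its own offspring number and weight. Let $\mathbb T_j$ consist of generations $0,\dots,j$, and put $R=\lceil\ell^{9/10}\rceil$. W.h.p. all degrees in $\mathbb T_{R+1}$ are at most $\Delta$, and $\Delta^R=N^{o(1)}$.

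Call a cluster *regular* if its diameter is at most $R$ and it has at most $J$ heavy vertices, where $J$ is a large constant. The root lies in the core of an irregular cluster with probability $O(N^{-10})$, for two reasons.

First, (5.3) with $j=\lceil20\ell/\log(1/q)\rceil$ bounds the diameter by $j(4r+7)=O(\ell^{5/6})$.

Second, at a heavy vertex either the edges to its children have sum of squares above $1+\gamma t^2$, or the edge to its parent has square above $\gamma t^2$. The events of each kind are independent for different labels, and have probability at most $N^{-c}$ by (5.1). A union bound over sets of labels shows that more than $J$ heavy vertices in $\mathbb T_R$ have probability $O(N^{-10})$.

Consider a regular pattern with largest eigenvalue $\lambda>t-2\eta$. Replace the weights by their moduli, and let $v\ge0$ be a unit eigenvector for $\lambda$. Split it into $v'$ on the heavy vertices and $v''$ on the others. The non-heavy block has norm at most $2\sqrt b\le(1-\gamma)t$. The eigenvalue equation therefore gives $(\lambda-(1-\gamma)t)\|v''\|\le\lambda\|v'\|$. So $v_x\ge c_1$ at some heavy vertex $x$, with a constant $c_1>0$.

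Let $f$ be the norm of the core of the root $o$ of $\mathbb T$. Let $\mathcal E$ be the event that $o$ is heavy and $f>t-2\eta$. Let $\mathcal E'\subset\mathcal E$ require in addition that the core be finite, that $f\le t+\eta$, and that some nonnegative unit eigenvector for $f$ have $v_o\ge c_1$. Counting heavy vertices gives
$$\psi(t-2\eta)-\psi(t+\eta)\le2\mathbf P(\mathcal E')+O(N^{-10}),\qquad\mathbf P(\mathcal E)\le2J\psi(t-2\eta)+O(N^{-10}).\tag{5.5}$$

**Lemma 5.2.** $\mathbf P(\mathcal E')\le o(1)\mathbf P(\mathcal E)+O(N^{-10})$.

*Proof.* Call an edge *solid* if $|a|\ge1/2$. This has a fixed probability $\pi_0>0$. Generate the solid and the non-solid children of each vertex by independent Poisson variables.

Put $h=\lceil\log\ell\rceil$, and let $D$ be the number of vertices of generation $h$ joined to $o$ by solid paths. Its mean is $(\pi_0p)^h\ge\ell^3$, and its relative variance is $O(1/p)$. Hence $\mathbf P\{D<\ell^2\}=o(1)$.

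The event $\{D<\ell^2\}$ depends only on the solid offspring numbers and is decreasing in them. The event $\mathcal E$ is increasing in them. Harris' inequality gives
$$\mathbf P(\mathcal E,\ D<\ell^2)\le o(1)\mathbf P(\mathcal E).$$

Suppose that $D\ge\ell^2$. The number $Z$ of solid children of these $D$ vertices is Poisson with mean $\mu\ge\ell^2$. Generate these children as the first $Z$ terms of an i.i.d. sequence, each term consisting of a parent, a weight and a subtree. Condition on everything except $Z$.

Assume that $\mathcal E'$ holds for $Z=z$, with eigenvector $v$. The eigenvalue equation along a solid path gives $v_y\ge c_1(4t\sqrt p)^{-h}$ at each of the $D$ vertices. The next child belongs to the core, since $h+1\le r$. Applying the enlarged matrix to $v$ shows that adding a child to $y$ raises $f^2$ by at least $v_y^2/(4p)$. So $f$ increases by at least $(\ell t)^{-Ch}>3\eta$. It follows that $\mathcal E'$ holds for at most one value $z$, and that $\mathcal E$ holds whenever $Z\ge z$.

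If $z>\mu+\ell^{2/3}\sqrt\mu$, then $\mathbf P\{Z=z\}\le e^{-\ell^{4/3}/3}$. Otherwise the successive ratios $\mu/(z+i)$ of Poisson probabilities are at least $1-2\ell^{-1/3}$ for $1\le i\le\ell^{1/3}$. In that case $\mathbf P\{Z=z\}\le C\ell^{-1/3}\mathbf P\{Z\ge z\}$. Averaging over the conditioning proves the lemma. $\Box$

Lemma 5.2 and (5.5) give a statement slightly stronger than (C4):
$$\psi(t-2\eta)\le(1+o(1))\psi(t+\eta)+O(N^{-10}).\tag{5.6}$$

### Condition (C5)

Put $\phi=\mathbf P\{\|\mathbb T_R\|>t-\eta\}$. Let $Y$ count the vertices of $\mathcal G_{N'}$ whose ball of radius $R$ is a tree of norm above $t-\eta$. We can select $Y\Delta^{-2R-2}$ of these balls that are disjoint and non-adjacent. By (5.4), w.h.p.
$$Y\Delta^{-2R-2}\le\mathcal N(A,t-\eta)\le\mathcal N(A_{UU},t-2\eta).$$
Take expectations, and use (C3), (5.6) and the assumption $\psi(t+\eta)=O(1/N)$. The result is $\phi\le N^{-1+o(1)}$.

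By Lemma 3.3, a regular pattern with two eigenvalues above $t-\eta$ has an edge whose two sides both have norm above $t-\eta$. Each side lies within distance $R$ of its endpoint. Once the edge is removed, the neighbourhoods of the two endpoints couple with independent copies of $\mathbb T_R$. Summing over edges gives
$$\psi_2(t-\eta)\le p\phi^2+O(N^{-9})\le N^{-2+o(1)}.$$
This proves (C5).

## 6. Clusters under weaker dilution

In this section $\log p/\log\ell\to\infty$, so every fixed power of $\ell$ is $p^{o(1)}$. The notation $Y\prec z$ means that w.h.p. $|Y|\le\ell^Cz$, simultaneously for all indices involved.

### Two estimates for resolvents

**Lemma 6.1.** *Let $B$ have at most $n$ rows and $v\le n$ columns. Let its entries be independent and centred, with variance at most $2/n$ and modulus at most $\tau\le1$. For a deterministic symmetric $M$ with $\|M\|\le1$,*
$$\Big\|B^TMB-\operatorname{diag}\Big(\sum_yM_{yy}B_{yx}^2\Big)\Big\|\prec\sqrt{v/n}+\tau^2.$$

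*Proof.* We use the matrix Bernstein inequality [T, Theorem 1.6]. It states that independent centred $d_1\times d_2$ matrices $Z_i$ with $\|Z_i\|\le b$, and with both $\|\sum\mathbf EZ_iZ_i^T\|$ and $\|\sum\mathbf EZ_i^TZ_i\|$ at most $s^2$, satisfy
$$\mathbf P\Big\{\Big\|\sum Z_i\Big\|\ge x\Big\}\le(d_1+d_2)e^{-x^2/(2s^2+2bx/3)}.$$
For a deterministic matrix $X$ with rows $X_y$ and at most $n$ columns, it gives
$$\|B^TX\|\prec n^{-1/2}\|X\|_{HS}+\sqrt{v/n}\,\|X\|+\tau\max_y|X_y|.\tag{6.1}$$

Let $B'$ be an independent copy of $B$. Apply (6.1) to $B'$, with $X$ the identity and then a column of $M$. This shows that $\|B'\|\prec1$ and that the rows of $MB'$ have length $\prec\sqrt{v/n}+\tau$. Applying (6.1) with $X=MB'$ now gives $\|B^TMB'\|\prec\sqrt{v/n}+\tau^2$. The scalar Bernstein inequality gives the same bound for the sums $\sum_yM_{yy}B_{yx}B'_{yx}$.

The matrix in the lemma has the form $\sum_{e\ne f}B_eB_fP_{ef}$, where $e,f$ index the entries of $B$ and the matrices $P_{ef}$ are deterministic. We have just bounded $\sum_{e\ne f}B_eB'_fP_{ef}$. The decoupling inequality of [PM],
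$$\mathbf P\Big\{\Big\|\sum_{e\ne f}B_eB_fP_{ef}\Big\|>x\Big\}\le C\,\mathbf P\Big\{C\Big\|\sum_{e\ne f}B_eB'_fP_{ef}\Big\|>x\Big\},$$
completes the proof. $\Box$

**Lemma 6.2.** *Let $X$ be a symmetric $n\times n$ matrix with i.i.d. centred entries on and above the diagonal. Assume that $n\mathbf EX_{11}^2=1+O(\omega)$ and $n\mathbf EX_{11}^4=O(\omega)$, where $\ell N^{-1/2}\le\omega\to0$. Assume also that $\Omega=\{\|X\|\le2+\varepsilon/2\}$ holds w.h.p. Then $G=(t-X)^{-1}$ satisfies, w.h.p.,*
$$\frac1n\sum_y\Big(\frac{G_{yy}}m-1\Big)^j=O(\omega),\qquad j=1,2.\tag{6.2}$$

*Proof.* On $\Omega$ we have $\|G\|\le Cm$, and $m\asymp1/t$. Suppose that two matrices of $\Omega$ differ in $k$ of the independent rows $(X_{xy})_{y\ge x}$. Their resolvents differ by a matrix of rank at most $2k$, so the averages in (6.2) differ by at most $Ck/n$. Extend these averages from $\Omega$ to bounded functions with the same Lipschitz property. McDiarmid's inequality shows that w.h.p. they are within $O(\omega)$ of their conditional means $\mathbf E_\Omega$. It remains to estimate these means.

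Put $g=\mathbf E_\Omega G_{yy}$ and write $1/G_{yy}=t-g-\zeta$. Then
$$\zeta=X_{yy}+X_y^TG^{(y)}X_y-g,$$
where $G^{(y)}$ is the resolvent of the minor without $y$, and $X_y$ is the $y$-th column without its diagonal entry.

The event that this minor has norm at most $2+\varepsilon/2$ contains $\Omega$ and is independent of row $y$. Average over row $y$ on this event. Using $|\operatorname{Tr}G-\operatorname{Tr}G^{(y)}|\le Cm$ and the concentration just proved, we find
$$\mathbf E_\Omega\zeta=O(m\omega),\qquad\mathbf E_\Omega\zeta^2=O(\omega).$$
Since $1/G_{yy}\ge ct$, it follows that $h=(t-g)^{-1}=O(m)$. The identities
$$G_{yy}=h+h\zeta G_{yy}=h+h^2\zeta+h^2\zeta^2G_{yy}$$
give $g=h+O(m^3\omega)$ and $\mathbf E_\Omega(G_{yy}-h)^2=O(m^4\omega)$.

The first relation says that $(g-m)(1/m-g)=O(m^2\omega)$, uniformly in $t\in[2+\varepsilon,N]$. Continuity in $t$, starting from $t=N$, selects the root $g=m+O(m\omega)$. Both means are therefore $O(\omega)$. $\Box$

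### Definitions

We may assume $\delta\le1$. Put
$$\kappa=\delta/40,\qquad\tau=p^{-1/4-\kappa},\qquad\omega=p^{-1/2-\kappa},\qquad\eta=mp^{-1/2-\kappa/2},\qquad K=\ell^6.$$
An edge is *strong* if its weight has modulus above $\tau$, and *big* if the modulus is above $p^{-\kappa}$. Let $\nu_1$ and $\nu$ be the mean numbers of strong and big entries in a row. The moment condition gives
$$\nu_1\le p^{-4\kappa},\qquad\nu\le p^{-1-4\kappa}.\tag{6.3}$$

Let $X$ be $A$ without its big entries. Then $\|\mathbf EX\|\le Cp^{-1+3\kappa}\le\omega$ and $n\operatorname{Var}X_{11}=1+O(\omega)$. By Bernstein's inequality, w.h.p. all rows of $X$ have squared length $1+o(1)$. Lemma 3.2 then gives $\|X\|\le2+\varepsilon/3$ w.h.p.

If $N\nu\to0$, the conclusion of Proposition 4.1(b) holds directly with $\Lambda_N=0$. Indeed, $A_N=X$ with probability $1-o(1)$. Also, the rank inequality gives $\mathbf E\mathcal N(A_{N'},t-\eta_0)\le N'(\nu+O(N^{-10}))$, so Lemma 3.1 applies. We therefore assume that $N\nu\ge c>0$. By (6.3),
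$$n\ge N\ge cp^{1+4\kappa}.\tag{6.4}$$

The strong edges divide the vertices into *strong components*. Let $V$ be the union of those that contain a big edge. A *cluster* is a component of the subgraph of $\mathcal G_n$ induced on $V$. A *pattern* is a tree with at most $K$ vertices, each of whose strong components contains a big edge. No vertices are closed. The marks $\xi_x$ are standard Gaussian, and
$$M_T^\pm=\pm A_T+m\operatorname{diag}\big(1+\sqrt{V_4/p}\,\xi_x\big),$$
where $A_T$ is the weight matrix of $T$.

### Condition (C1)

In a graph on $k$ vertices with independent edges of probability at most $\lambda/k$, the mean number of subtrees with $j$ vertices is at most $ek(e\lambda)^{j-1}$. Hence w.h.p. all strong components have at most $\ell^3$ vertices. There are w.h.p. at most $2n\nu+\ell^3$ big edges, so (6.4) gives
$$|V|\le np^{-1-3\kappa}\quad\text{w.h.p.}\tag{6.5}$$

Condition on the strong edges and their weights. The other entries are i.i.d., and each is an edge with probability at most $p/n$. After the strong components in $V$ are contracted, the same count applies with $\lambda=\ell^6p^{-3\kappa}$. So w.h.p. every cluster has at most $K$ vertices.

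Under this conditioning $A_{VV}$, $B$ and $H$ are independent. Moreover, $H$ is a principal submatrix of $X$. Apply Lemma 6.2 to $X-\mathbf EX$. Since $\|\mathbf EX\|\le\omega$, and deleting $V$ is a perturbation of rank $O(n\omega)$, the bounds (6.2) hold w.h.p. for $G=(t-H)^{-1}$, with the sum over $y\notin V$.

The entries of $B$ have modulus at most $\tau$ and conditional mean $O(1/n)$. Hence $\hat B=B-\mathbf EB$ differs from $B$ by $O(\sqrt{|V|/n})$ in norm. Put $\alpha_x=\sum_y\hat B_{yx}^2$. The moment condition, (6.4) and (6.5) give
$$\mathbf E\alpha_x=1+O(\omega),\qquad\operatorname{Var}\alpha_x=\frac{V_4}p\big(1+O(p^{-\kappa})\big).\tag{6.6}$$

By (6.2), the sum $\sum_y\hat B_{yx}^2(G_{yy}/m-1)$ has mean $O(\omega)$ and variance $O(\omega/p)$, and its terms are $O(\tau^2)$. It is therefore $\prec\omega$. Combining this with Lemma 6.1 gives
$$\|B^TGB-m\operatorname{diag}(\alpha_x)\|\prec m\omega.\tag{6.7}$$

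We now use Zaitsev's theorem [Z, Theorem 1.1] in its coupling form. A sum of independent centred variables bounded by $b$ can be coupled with a Gaussian variable of the same variance so that they differ by more than $x$ with probability at most $Ce^{-cx/b}$. Apply this independently to the $\alpha_x$, with $b=O(\tau^2)$. By (6.6), we obtain marks independent of the clusters such that
$$\alpha_x-1-\sqrt{V_4/p}\,\xi_x\prec\omega.\tag{6.8}$$

The errors in (6.7) and in $m$ times (6.8) are $o(\eta)$. Replacing $t$ by $s$ with $|s-t|\le\eta_0$ adds an error $\prec\eta_0$, which is also $o(\eta)$. So (3.1) gives (C1) for $A$. The argument for $-A$ uses the same $\alpha_x$, and hence the same marks.

### Conditions (C2)–(C5)

Condition on $k$ disjoint occurrences with vertex set $S$. Let $V'$ be the set $V$ formed in the graph with $S$ deleted. The occurrences are isolated unless there is a further edge inside $S$, a strong edge leaving $S$, or an edge from $S$ to $V'$. By (6.3)–(6.5), this has probability at most
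$$|S|^2p/n+|S|\nu_1+|S|\,\mathbf E|V'|\,p/n\le p^{-2\kappa}.\tag{6.9}$$
This proves (C2).

Isolated occurrences contain distinct big edges, so by (C2) the mean number of all occurrences is $O(n\nu)$. In particular the total frequency of patterns is $O(1)$. A cluster counted in (C3) either has a big loop, or consists of a spanning occurrence and at least one further edge. The mean number of such clusters is $O(\nu+n\nu K^2p/n)=o(1)$. This proves (C3).

Patterns with a mark of modulus above $\ell$ have frequency $O(N^{-10})$. We discard them in the rest of this section.

Adding $h=2\eta m^{-1}\sqrt{p/V_4}=O(p^{-\kappa/2})$ to every mark of a pattern raises its eigenvalues by $2\eta$. It changes the joint density of the marks by a factor $1+O(K\ell h)=1+o(1)$. This proves (C4).

Finally, let a pattern have two eigenvalues above $t-\eta$, and cut it at the edge $e$ given by Lemma 3.3. The diagonal entries are below $2$, so each side has at least two vertices. If $e$ is big, either side together with $e$ is a pattern. If $e$ is not big, at least one side is itself a pattern.

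In both cases there is a proper subpattern with an eigenvalue above $t-\eta$. Thus distinct isolated occurrences with two such eigenvalues contain distinct non-isolated occurrences with one. By (4.2) and (6.9),
$$\psi_2(t-\eta)\le Cp^{-2\kappa}\psi(t-\eta)+O(N^{-10}).$$
Together with (C4), this proves (C5).

## 7. Proof of Theorem 2.1

Put $F_N(t)=\mathbf P\{\|A_N\|\le t\}$. Since $\mathbf E\operatorname{Tr}A_N^2=N$, we have $F_N(N)\to1$. By monotonicity it suffices to treat sequences $t\in[2+\varepsilon,N]$. Passing to subsequences, we may assume that $F_N(t)$ converges and that $p$ satisfies the assumption of Section 5 or that of Section 6.

Suppose first that $\lim F_N(t)>0$. By Lemma 5.1 and Sections 5 and 6, Proposition 4.1 applies, and its alternative (a) is excluded along every subsequence. In the remaining case $N\nu\to0$, its conclusion (b) was checked directly. Hence
$$F_N(t),\quad F_N(t-\eta_0)\quad\text{and}\quad\sigma_p(t)^N\quad\text{all equal }e^{-\Lambda_N}+o(1).\tag{7.1}$$

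Suppose next that $F_N(t)\to0$. Fix $c\in(0,1)$ and put $t'=\min\{s:F_N(s)\ge c\}$. For large $N$ we have $t\le t'\le N$. Applying (7.1) at $t'$ gives
$$\sigma_p(t)^N\le\sigma_p(t')^N=F_N(t'-\eta_0)+o(1)\le c+o(1).$$
As $c$ is arbitrary, (2.1) follows.

If $N(1-\sigma_p(t))\to\Lambda<\infty$, then (2.1) gives $F_N(t)\to e^{-\Lambda}>0$. Proposition 4.1(b) then gives the statement on the numbers of eigenvalues. For $p\le\ell^{C_0}$ Section 6 is not needed, so two moments suffice. $\Box$

## 8. Proof of Theorem 2.2

For a rapidly increasing sequence $N_j$, put $p_j=N_j/j$ and $w_j=\exp\sqrt{\log N_j}$. Let $a$ be symmetric, with
$$\mathbf P\{|a|=w_j\sqrt{p_j}\}=\frac{2\log N_j}{N_jp_j},\qquad j\ge1,$$
and with its remaining mass at $\pm c_0$. If $N_j$ is large enough, the $j$-th atom contributes at most $2^{-j-2}$ to $\mathbf E|a|^{4-1/j}$. All moments of order below $4$ are then finite, and some $c_0\in[1/2,1]$ gives $\mathbf Ea^2=1$. We also require the atoms after the $j$-th to contribute at most $N_j^{-20}$ to $\mathbf Ea^2$.

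Fix $j$ and $N_1,\dots,N_{j-1}$. Drop the index $j$ and let $N\to\infty$. The estimates below are uniform in the choice of the later atoms. Let $n\in\{N,2N\}$, and define $t$, the same for both values of $n$, by
$$t-m(t)=w+2\sqrt{\ell/N}.$$

The number $k$ of edges of modulus $w$ is binomial with mean $(n+1)\ell/N$. With probability $1-o(1)$, these edges form a matching without loops, $\ell/2\le k\le3\ell$, and there are no larger entries. Condition on these edges and let $V$ be the set of their endpoints. The other entries are independent, symmetric and bounded by $C_jN^{-1/2}$, with variance $(1+O(\ell w^2/N))/n$.

Apply Lemma 3.2, Lemma 6.1 with $\tau=C_jN^{-1/2}$, Lemma 6.2 with $\omega=\ell N^{-1/2}$, and Bernstein's inequality for $\sum_yB_{yx}^2G_{yy}$. They give
$$\|B^T(t\mp H)^{-1}B-m\|\prec mN^{-1/2}.$$
Since $m\sim1/w$, this error is $o(N^{-1/2})$. By (3.1), the event $\|A_n\|\le t$ is therefore decided by comparing $\lambda_{\max}(\pm A_{VV})$ with $w+2\sqrt{\ell/N}+o(N^{-1/2})$.

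Write $A_{VV}=W+A'$, where $W$ is the matching. Then $\|A'\|=O(\ell N^{-1/2})$. The eigenspace of $\pm W$ for the eigenvalue $w$ has one basis vector on each edge, with two coordinates of modulus $1/\sqrt2$. If $Y^\pm$ is the compression of $\pm A'$ to this space, then
$$\lambda_{\max}(\pm A_{VV})=w+\lambda_{\max}(Y^\pm)+O(\|A'\|^2/w).$$

The matrix $\sqrt n\,Y^\pm$ is a $k\times k$ Wigner matrix with bounded entries. Its variances are $1+O(\ell w^2/N)$ off the diagonal and half of that on the diagonal. The rigidity theorem [EYY, Theorem 2.2] shows that the largest eigenvalue of such a matrix is $2\sqrt k+O(k^{-1/7})$ with probability tending to one. Also, $2(\sqrt k-\sqrt{n\ell/N})$ is asymptotically standard Gaussian. Consequently
$$\mathbf P\{\|A_n\|\le t\}\to1/2\qquad\text{for both }n=N\text{ and }n=2N.$$

Choose $N_j$ so large that both probabilities are within $1/j$ of $1/2$. At least one of the numbers $\sigma_p(t)^N$ and $\sigma_p(t)^{2N}$ differs from $1/2$ by more than $1/10$. So (2.1) fails along a sequence of dimensions $n_j\in\{N_j,2N_j\}$, and $p_j/n_j\le1/j$. $\Box$

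## 9. Proof of Theorem 2.3

Let $t$ stay in a compact subset of $(2,\infty)$, and put
$$\Theta(x)=\sum_{y\in\Gamma}e^{Q(u+iy)-iyx}.$$
The function $L$ has the periods $iy$, $y\in\Gamma$. Hence, on $\Gamma$, $Q(u+iy)$ is a quadratic polynomial in $iy$ with real coefficients and positive leading coefficient. By Poisson summation, $\Theta$ is a positive constant or a periodized Gaussian, so it is bounded above and away from zero.

The right side of (2.2), without the factor $1+o(1)$, equals
$$\Psi=\frac{e^{-pI(\beta)}}{\sqrt{2\pi pL''(u)}}\int_0^\infty e^{-ux}\Theta(x+p\beta)\,dx.$$
Choose $N=\lceil1/\Psi\rceil$, so that $\ell\sim pI(\beta)$. Chernoff's bound gives $\mathbf P\{\rho_x>\alpha\}\le e^{-pI(\alpha)}$, and $\mathbf P\{|a|>c\sqrt p\}$ decays faster than any exponential of $p$. So (5.1) holds and Section 5 applies. By (C4) and Proposition 4.1(b), it suffices to prove that $\psi(t)\sim\Psi$.

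*Patterns with two bad vertices are negligible.* Let $\alpha_x$ be the sum of the squared weights from $x$ to its children in $\mathbb T$. Fix $\gamma'>0$, much smaller than $\gamma$. As in Section 5, w.h.p. the set $F$ of vertices of $\mathbb T_R$ with $\alpha_x>1+\gamma'$ has bounded size. Also, w.h.p. all weights in $\mathbb T_{R+1}$ are below any prescribed constant in modulus. So deleting the parent edges of the vertices of $F$ changes the norm by at most $\gamma'$.

Apply (3.2) to the remaining edges, with $\mu=m(t-2\gamma')$. A vertex outside $F$ receives a coefficient at most $\mu(1+\gamma')+1/\mu\le t-\gamma'$. A vertex of $F$ receives at most $\mu\alpha_x$. Hence $\|\mathbb T_R\|>t$ forces $\alpha_x>\beta(t-2\gamma')$ for some $x$.

Two bad vertices force in addition $\alpha_y>1+\gamma$ for some $y\ne x$. These variables are independent for different labels. The frequency in question is therefore at most
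$$C\Delta^{2R+2}e^{-pI(\beta(t-2\gamma'))-pI(1+\gamma)}+O(N^{-10}).$$
This is $o(\Psi)$ for small $\gamma'$, since $\Delta^R=e^{o(p)}$.

*The branches of a pattern with one bad vertex.* Let $g_j$ be the root entry of the resolvent of $\mathbb T_j$ at $t$ if $\mathbb T_{j+1}$ has no bad vertex, and put $g_j=m$ otherwise. Let $g_*$ be the smaller root of $g=1/(t-bg)$. For small $\gamma$ we have $m\le g_*<1$, and induction gives $g_j\le g_*$.

For $j<r$, outside an event of probability $N^{-c}$,
$$g_{j+1}=\frac1{t-Y},\qquad Y=\frac1p\sum_ia_i^2g_{j,i}\le bg_*.$$
Here the sum has a Poisson($p$) number of independent terms, and $a_i$ is independent of the copy $g_{j,i}$ of $g_j$. The variable $Y$ has mean $\mu_j=\mathbf Eg_j$, variance $V_4\mathbf Eg_j^2/p$, and fourth central moment $O(p^{-2})$. Taylor's formula gives
$$\mu_{j+1}=\frac1{t-\mu_j}+\frac{V_4\mathbf Eg_j^2}{p(t-\mu_j)^3}+O(p^{-3/2}),\qquad\operatorname{Var}g_{j+1}=\frac{V_4\mathbf Eg_j^2}{p(t-\mu_j)^4}+O(p^{-3/2}).$$

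The map $\mu\mapsto1/(t-\mu)$ contracts $[0,g_*]$ towards $m$, and $r\gg\log p$. Hence $\mu_j=m+O(1/p)$ for $j\ge r/2$. Substituting this into the recursion, we find that $\xi=g_{r-1}/m$ satisfies
$$\mathbf E(\xi-1)\sim\frac{V_4m^4}{(1-m^2)p},\qquad\mathbf E(\xi-1)^2\sim\frac{V_4m^4}p,\qquad\mathbf E|\xi-1|^3=O(p^{-3/2}).\tag{9.1}$$

*The frequency of these patterns.* Root each pattern at its only bad vertex. By (4.1), their contribution to $\psi(t)$ is, up to $O(N^{-10})$, the probability that the root is the only bad vertex of $\mathbb T_{r+1}$ and $\|\mathbb T_r\|>t$.

Call a branch at the root *clean* if none of its vertices, the root excepted, is bad. A branch fails to be clean with probability at most $N^{-c}$. By Poisson thinning, unclean branches are absent with probability $1-o(1)$, independently of the clean ones.

When all branches are clean, (3.1) shows that $\|\mathbb T_r\|>t$ exactly when
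$$S=\sum_{i\text{ clean}}a_i^2\xi_i>p\beta.$$
This inequality makes the root heavy, because $bg_*<t$. Thus $\psi(t)=(1+o(1))\mathbf P\{S>p\beta\}+o(\Psi)$.

The Cauchy–Schwarz inequality removes the restriction to clean branches from the Laplace transform of $S$. With (9.1), we obtain
$$\mathbf Ee^{zS}=\exp\{p(\mathbf EL(z\xi)-1)+o(1)\}=\exp\{p(L(z)-1)+Q(z)+o(1)\},\tag{9.2}$$
locally uniformly in $z\in\mathbb C$.

We finish with the classical Bahadur–Rao tilting. Put $W=S-p\beta$. For a continuous integrable $\varphi$ whose Fourier transform $\hat\varphi(y)=\int\varphi(x)e^{-iyx}dx$ has compact support,
$$\mathbf E\,e^{uW}\varphi(W)=\frac1{2\pi}\int\hat\varphi(y)\,\mathbf Ee^{(u+iy)W}dy.$$
We have $\operatorname{Re}L(u+iy)<L(u)$ for $y\notin\Gamma$. By (9.2), Laplace's method at the points of $\Gamma$ gives
$$\mathbf E\,e^{uW}\varphi(W)=\frac{e^{-pI(\beta)}}{\sqrt{2\pi pL''(u)}}\Big(\int\varphi(x)\Theta(x+p\beta)\,dx+o(1)\Big).$$
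The function $e^{-ux}\mathbf 1_{x>0}$ has majorants and minorants of this type that are arbitrarily close to it in $L^1$. The formula therefore holds for it too. Thus $\mathbf P\{W>0\}\sim\Psi$, which proves (2.2).

For $t>2$ we have $I(\beta)>I(2)$. If $\liminf p/\log N\ge1/I(2)$, then (2.2) gives $N(1-\sigma_p(t))\to0$, and Remark 1 applies.

In the last case of the theorem, the derivative of $pI(\beta(t))$ at $t_N$ is $k_N=2pu(\beta-1)^{3/2}/(\beta-2)$. For $x=O(\log p)$, formula (2.2) gives
$$N\big(1-\sigma_p(t_N+x/k_N)\big)=(1+o(1))\frac{e^{Q(u)-x}}{u\sqrt{2\pi pL''(u)}}.$$
Theorem 2.1 now gives the limit law of (2.3). $\Box$

## 10. Summary and discussion

The result of [K] gives a range of dilution in which the norm of (1.1) tends to $2$. We have found the asymptotic distribution function of the norm at all levels $t\ge2+\varepsilon$ and for all diverging $p$. The weights and the dilution enter only through $\sigma_p$, and the dimension enters only as an exponent.

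The role of the fourth moment can be read from Section 6. The eigenvalue of a cluster has an independent fluctuation of order $mp^{-1/2}$. Clusters interact through the rest of the matrix with strength about $m\sqrt{|V|/N}$. A moment of order above $4$ makes $|V|/N$ much smaller than $1/p$, so the independent fluctuations dominate. In the example of Section 8 there are many more than $N/p$ large entries of equal size. They interact through a Wigner matrix of their own, and the formula fails.

Three limitations should be stated. We assume that the weights are identically distributed, which [K] does not; this is what defines $\sigma_p$. When the norm tends to $2$, formula (2.1) does not describe its fluctuations. Finally, Theorems 2.1 and 2.2 identify the critical exponent, but leave open whether $\mathbf Ea^4<\infty$ alone suffices when $p$ grows faster than every power of $\log N$.
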